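\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
{\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}}
{\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathcal R}
\newcommand{\B}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Zeta functions of regular cyclic languages]{Zeta Functions of Regular Cyclic Languages: Realization, Classification and Varieties over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zeta function of a sofic shift, and more generally of a regular cyclic language, is rational by work of Manning, Bowen, Berstel and Reutenauer. We determine exactly which rational functions occur; the answer is the same for the two classes. We also prove that the zeta function is a complete invariant of regular cyclic languages under equivariant bijections recognized by finite automata.

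As an application, we show that the points of any variety over a finite field can be coded by periodic sequences so that Frobenius becomes the shift and all closed subvarieties simultaneously become the sets of periodic points of sofic shifts. In particular, the zeta function of every such variety is the zeta function of a sofic shift.
\end{abstract}
\maketitle

\section{Introduction}

Rational zeta functions arise in symbolic dynamics, in automata theory and in algebraic geometry over finite fields. Rationality for sofic shifts goes back to Manning and Bowen~\cite{Manning,Bowen}. Berstel and Reutenauer~\cite{BR} extended it to regular cyclic languages by showing that the characteristic function of such a language is a virtual character of the free monoid. Masuda, Quoos and Steinberg~\cite{MQS} later derived this fact from the character theory of finite monoids. Here we address the two questions that the rationality theorem leaves open: which rational functions occur, and how much of a language its zeta function determines.

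For mixing shifts of finite type the first question was answered by Kim, Ormes and Roush~\cite{KOR}, who proved the integer case of a conjecture of Boyle and Handelman~\cite{BH}. There the zeta function is the reciprocal of a polynomial. For sofic shifts and regular cyclic languages, whose zeta functions can have zeros, we know of no earlier characterization. The known necessary conditions include Reutenauer's theorem that the zeta function is $\mathbb N$-rational~\cite{Reut} and the description of the dominant poles in the irreducible case~\cite{NN}. Write
\[f=\exp\Bigl(\sum_{n\geq1}\frac{p_n}{n}z^n\Bigr)=\prod_{n\geq1}(1-z^n)^{-o_n}.\]
We prove that $f$ is the zeta function of a sofic shift if and only if it is the zeta function of a regular cyclic language, and that this happens if and only if:
\begin{enumerate}[i)]
\item $f$ is rational;
\item each $o_n$ is a non-negative integer;
\item $p_n$ is asymptotic to $\Tr(B^n)$ for some non-negative \emph{real} matrix $B$.
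\end{enumerate}
This is Theorem~\ref{range}; we settle the irreducible and mixing cases as well. The proof does not use~\cite{KOR}.

For the second question, call two regular cyclic languages isomorphic if there is a length-preserving bijection between them whose graph is again a regular cyclic language. We show in Theorem~\ref{complete} that this is the case exactly when their zeta functions agree. Thus every equality between such zeta functions has a bijective proof which respects rotation and is carried out by a finite automaton. Together, the two theorems classify regular cyclic languages up to isomorphism. The analogue of Theorem~\ref{complete} for ordinary generating functions, where there is no rotation to respect, is due to B\'eal, Lombardy and Sakarovitch~\cite{BLS} and is used in the proof.

Our application concerns algebraic geometry, which was one of the motivations of~\cite{BR}. In a normal basis the Frobenius map rotates coordinates. It is therefore natural to write the points of a variety over $\F_q$ as the words of a cyclic language, and to ask whether this language can be made regular. Theorem~\ref{varieties} shows that it can, and that a single coding serves for all subvarieties at once. For instance, there is a bijection from $\overline{\F}_q^{\,r}$ to the periodic points of the full shift on $q^r$ letters which carries Frobenius to the shift, and each Zariski closed set defined over $\F_q$ to the set of periodic points of a sofic shift. Dwork's rationality theorem~\cite{Dwork} is an ingredient, so we do not obtain a new proof of it.

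All three results rest on Theorem~\ref{realize}, which constructs a sofic shift with a prescribed zeta function between two given sofic shifts. Several of our devices are borrowed. Markers are used as in Krieger's embedding theorem~\cite{Krieger}. Short orbits are removed from an Euler product in~\cite{KOR}, and from a system of loops by Boyle, Buzzi and G\'omez~\cite{BBG}. Lemma~\ref{languages} is in the spirit of theorems of Soittola~\cite{Soittola} and of B\'eal and Perrin~\cite{BP}.

\section{Cyclic languages and their zeta functions}

Let $A$ be a finite alphabet. A language $L\subseteq A^+$ is \emph{cyclic} if $uv\in L\iff vu\in L$ and if, for each $s\geq1$, $u\in L\iff u^s\in L$. Sending $w$ to $w^\infty=\cdots ww.ww\cdots$ identifies cyclic languages with shift-invariant sets of periodic points of $A^\Z$, and we use this identification freely. If $L$ has $p_n(L)$ words and $o_n(L)$ orbits of length $n$, then its \emph{zeta function} is
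\begin{equation}\label{zeta}
\zeta_L=\exp\Bigl(\sum_{n\geq1}\frac{p_n(L)}{n}z^n\Bigr)=\prod_{n\geq1}(1-z^n)^{-o_n(L)}.
\end{equation}
The regular cyclic languages form a Boolean algebra containing each single orbit. For any language $K$ we put $K(z)=\sum_{w\in K}z^{|w|}$.

We follow~\cite{LM} for symbolic dynamics, and allow subshifts to be empty. If $X$ is a subshift, then $\B(X)$ is the set of words occurring in $X$, $\Per X$ is its set of periodic points, and $\gr X$ is the exponential of its entropy, with $\gr\emptyset=0$. We write $\zeta_X$ and $o_n(X)$ for $\zeta_{\Per X}$ and $o_n(\Per X)$. There are at least $(\gr X)^n$ words of length $n$ in $\B(X)$. If $X$ is sofic, then $\Per X$ is regular and $\gr X=\limsup p_n(\Per X)^{1/n}$. A proper subshift of an irreducible sofic shift has strictly smaller entropy.

A \emph{presentation of period $h$} of a sofic shift is a presentation by a strongly connected finite labelled graph whose cycle lengths have greatest common divisor $h$. A shift with such a presentation is irreducible, and is mixing if $h=1$. Note also that $n\,o_n(A^\Z)\geq|A|^n/2$ if $|A|\geq4$. Hence any sequence of at most exponential growth is bounded termwise by $o_n(A^\Z)$ once $A$ is large.

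Formula~\eqref{zeta} defines numbers $p_n(f)$ and $o_n(f)$ for every $f\in1+z\Q[[z]]$, and $p_n(f)=\sum_{d\mid n}d\,o_d(f)$. The $o_n(f)$ are integers if and only if $f\in\Z[[z]]$. Let $\R$ be the multiplicative group of rational functions in $1+z\Z[[z]]$, and let $\R_h=\R\cap\Z[[z^h]]$. By Fatou's lemma, the elements of $\R$ are the products
\[f=\prod_\alpha(1-\alpha z)^{-m_f(\alpha)},\]
where $m_f$ is a finitely supported, Galois-invariant, integer-valued function on the non-zero algebraic integers. We have $p_n(f)=\sum_\alpha m_f(\alpha)\alpha^n$. Let $\rho(f)$ be the largest modulus in the support of $m_f$, with $\rho(1)=0$. Thus $\rho(f)\geq1$ unless $f=1$. We shall use the standard fact that, for a finite sum over distinct complex numbers $\beta$ and for $r>0$,
\begin{equation}\label{expsum}
\sum_\beta c_\beta\beta^j=o(r^j)\quad\Longrightarrow\quad c_\beta=0\text{ whenever }|\beta|\geq r.
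\end{equation}
The \emph{truncations} of $f\in\R$ are the functions $f^{>N}=\prod_{n>N}(1-z^n)^{-o_n(f)}\in\R$.

\begin{definition}
Let $\lambda\geq1$. A function $f$ has \emph{type $(h,\lambda)$} if $f\in\R_h$ and, for some $\nu<\lambda$, we have $p_n(f)=h\lambda^n+O(\nu^n)$ when $h\mid n$. Equivalently, $f\in\R_h$ and $(1-\lambda^hz^h)f$ has no zero or pole in $|z|\leq1/\lambda$.
\end{definition}

The type is unchanged on multiplying by $g\in\R_h$ with $\rho(g)<\lambda$. The only function of type $(h,1)$ is $1/(1-z^h)$. If $\lambda>1$, then truncation preserves the type, and $o_n(f)$ is asymptotic to $h\lambda^n/n$ on the multiples of $h$.

A set $C\subseteq A^+$ is a \emph{circular code} if each periodic point can be cut into words of $C$ in at most one way. Such a factorization has the same periods as the point. The points having one form a cyclic language $[C]$, which consists of the conjugates of the words of $C^+$ and is regular if $C$ is. The words of $C$ are primitive and pairwise non-conjugate. We recall from~\cite{BPR} that $\zeta_{[C]}=1/(1-C(z))$, and that if $C=C_1\sqcup C_2$, then $C_1C_2^*$ is a circular code with generating function $C_1(z)/(1-C_2(z))$ and
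\begin{equation}\label{elim}
[C]=[C_2]\sqcup[C_1C_2^*].
\end{equation}

Suppose that $C$ is regular and non-empty, and let $h$ be the greatest common divisor of its lengths. The rational series $C(z)$ tends to infinity at its radius of convergence, so it takes the value $1$ at a point $1/\lambda\in(0,1]$ inside its disc of convergence. By the triangle inequality, the zeros of $1-C(z)$ in $|z|\leq1/\lambda$ are the roots of $z^h=\lambda^{-h}$, and they are simple. So $\zeta_{[C]}$ has type $(h,\lambda)$. We then also say that $C$ has type $(h,\lambda)$.

The next theorem is essentially contained in~\cite{Reut}. We include a proof.

\begin{theorem}[Reutenauer]\label{codes}
Every regular cyclic language $L$ is a finite disjoint union of languages $[C]$ with $C$ a regular circular code.
\end{theorem}
\begin{proof}
Let $\eta$ be a homomorphism from $A^+$ to a finite semigroup with $L=\eta^{-1}(\eta(L))$. We show that $L\cap[C]$ is such a union for each regular circular code $C$; the theorem is the case $C=A$. Put $S=\eta(C^+)$ and use induction on $(|S|,|\eta(C)|)$, ordered lexicographically.

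Suppose that $\{s\}\cup sS\neq S$ for some $s\in\eta(C)$. Put $C_1=C\cap\eta^{-1}(s)$ and $C_2=C\setminus C_1$. The inductive hypothesis applies to both $C_2$ and $C_1C_2^*$, and we conclude by~\eqref{elim}.

Otherwise, we claim that $\eta(L)$ contains all or none of the idempotents of $S$. If $|\eta(C)|\leq1$, there is at most one idempotent. If $s\neq t$ lie in $\eta(C)$, then $t\in sS$ and $s\in tS$, and so $sS=S$. Thus, when $|\eta(C)|\geq2$, we have $xS=S$ for all $x\in S$. Any idempotents $e,e'$ then satisfy $ee'=e'$ and $e'e=e$, and the claim follows since $L$ is cyclic. Every word has a power with idempotent image, so $[C]$ is contained in $L$ or disjoint from it.
\end{proof}

By a \emph{profile} we mean a finite list of pairs $(h_i,\lambda_i)$, with $h_i$ a positive integer and $\lambda_i>0$ real. Its \emph{trace sequence} is
\[t_n=\sum_{i\,:\,h_i\mid n}h_i\lambda_i^n.\]
We write $a_n=o(t_n)$ if $|a_n|\leq\varepsilon_nt_n$ for large $n$, where $\varepsilon_n\to0$, and $a_n\sim t_n$ if $a_n-t_n=o(t_n)$. This makes sense even if $t_n$ vanishes infinitely often. The pair $(h_j,\lambda_j)$ \emph{dominates} $(h_i,\lambda_i)$ if $h_j\mid h_i$ and $\lambda_j>\lambda_i$. A profile is \emph{reduced} if none of its pairs dominates another. Deleting the dominated pairs gives a reduced profile with an asymptotic trace sequence.

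In the next two lemmas, $M$ is a common multiple of all the $h_i$ under consideration. For $f\in\R$ and $r\geq1$ we have
\begin{equation}\label{classes}
p_{r+Mj}(f)=\sum_\beta c_r(\beta)\beta^j,\qquad\text{where }c_r(\beta)=\sum_{\alpha^M=\beta}m_f(\alpha)\alpha^r.
\end{equation}
Observe that $\tau(c_r(\beta))=c_r(\tau\beta)$ for all $\tau\in\mathrm{Gal}(\overline\Q/\Q)$.

\begin{lemma}\label{profiles}
\leavevmode
\begin{enumerate}[a)]
\item Reduced profiles with asymptotic trace sequences agree up to order.
\item Let $t_n$ be the trace sequence of a reduced profile, and suppose that $p_n(f)\sim t_n$ for some $f\in\R$. Then each pair of the profile is the type of some element of $\R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $h\geq1$. If no $h_i$ divides $h$, then $t_n=0$ for $n\equiv h\bmod M$. Otherwise $t_n\sim c\lambda^n$ on this class, where $\lambda=\max\{\lambda_i: h_i\mid h\}$ and $c$ is the sum of the $h_i$ with $h_i\mid h$ and $\lambda_i=\lambda$. In a reduced profile every pair with $h_i=h$ has $\lambda_i=\lambda$. The number of these pairs is determined by $c$, $\lambda$ and the pairs with $h_i<h$. So a) follows by induction on $h$.

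For b), let $(h,\lambda)$ be a pair of the profile and let $c$ be as above. By \eqref{expsum} and \eqref{classes}, $c_h(\lambda^M)=c\lambda^h$, while $c_h(\beta)=0$ for all other $\beta$ with $|\beta|\geq\lambda^M$. In particular, $\lambda$ is an algebraic integer. For each $\tau$ we get $c_h(\tau(\lambda^M))=c\,\tau(\lambda^h)\neq0$. If $|\tau(\lambda)|\geq\lambda$, it follows that $\tau(\lambda^M)=\lambda^M$, and then that $\tau(\lambda^h)=\lambda^h$. So every other conjugate of $\lambda^h$ has smaller modulus. Hence $\lambda\geq1$, and $\prod_\gamma(1-\gamma z^h)^{-1}$, taken over the conjugates $\gamma$ of $\lambda^h$, has type $(h,\lambda)$.
\end{proof}

The following lemma lets us distribute error terms among the pairs of a profile. The second half of its proof is a Galois-equivariant version of a theorem of de Bruijn~\cite{deBruijn} on cyclotomic polynomials.

\begin{lemma}\label{split}
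Let $t_n$ be the trace sequence of a profile $(h_i,\lambda_i)_{i\in I}$, and let $g\in\R$ satisfy $p_n(g)=o(t_n)$. Then $g=\prod_{i\in I}g_i$ with $g_i\in\R_{h_i}$ and $\rho(g_i)<\lambda_i$.
\end{lemma}
\begin{proof}
Partition the non-zero algebraic integers into the finite sets
\[\Omega=\{\alpha:\alpha^M\text{ is conjugate to }\beta_0\}.\]
Each is stable under the Galois group and under multiplication by $M$th roots of unity. Fix one, let $R$ be the largest modulus of its elements, and put $J=\{i:\lambda_i>R\}$. Let $G$ be the group of Galois-invariant functions $\Omega\to\Z$. For $h\mid M$, let $G_h$ be the subgroup of those which are also invariant under the $h$th roots of unity. It suffices to show that $x=m_g|_\Omega$ belongs to $\sum_{i\in J}G_{h_i}$.

An element $y\in G\otimes\Q$ is determined by the numbers $p_n(y)=\sum_\alpha y(\alpha)\alpha^n$, $n\geq1$. Suppose that no $h_i$ with $i\in J$ divides $r$. Then $p_{r+Mj}(g)=o(R^{Mj})$, so the coefficients~\eqref{classes} of $g$ satisfy $c_r(\beta)=0$ for $|\beta|\geq R^M$. Thus $c_r$ vanishes at one conjugate of $\beta_0$, and hence at all of them. Summing over these conjugates gives $p_r(x)=0$. That is,
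\begin{equation}\label{support}
p_n(x)\neq0\quad\Longrightarrow\quad h_j\mid n\text{ for some }j\in J.
\end{equation}

Let $e_h$ be the operator on $G\otimes\Q$ which averages over the $h$th roots of unity. Then $p_n(e_hy)$ is $p_n(y)$ if $h\mid n$, and is $0$ otherwise. Fix a prime $\ell$, write $h_i=\ell^{a_i}h_i'$ with $\ell\nmid h_i'$, and order $J$ so that $a_i$ is non-decreasing. For $i\in J$ put
\[x_i=e_{h_i'}\prod_{j\in J,\ j<i}(1-e_{h_j'})\,x.\]
Then $p_n(x_i)=p_n(x)$ if $i$ is the least index in $J$ with $h_i'\mid n$, and $p_n(x_i)=0$ otherwise. If $p_n(x)\neq0$, this least index $i$ exists and is at most the index $j$ in~\eqref{support}. Hence $a_i\leq a_j$, and so $h_i\mid n$. It follows that $x=\sum_ix_i$ and $e_{h_i}x_i=x_i$.

With $d=\prod_{j\in J}h_j'$ we have $dx_i\in G_{h_i}$. So the ideal of integers $d$ with $dx\in\sum_{i\in J}G_{h_i}$ is not contained in $\ell\Z$. As $\ell$ was arbitrary, this ideal contains $1$.
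\end{proof}

\section{Sofic shifts with a prescribed zeta function}

For $f\in\R$ put $G_N(f)=1-1/f^{>N}$. A circular code with zeta function $f^{>N}$ must have this generating function, so we first look for conditions making its coefficients non-negative. Say that a rational series $g\in\Z[[z^k]]$ has \emph{rate $(k,\mu)$} if, for $k\mid n$, its coefficient of $z^n$ is $c\mu^n+O(\nu^n)$ with $c>0$ and $\nu<\mu$.

\begin{lemma}\label{positive}
Let $\sqrt\lambda<\mu<\lambda$ and $\nu<\mu$. Suppose that $f\in\R_k$ satisfies $p_n(f)=k(\lambda^n-\mu^n)+O(\nu^n)$ for $k\mid n$. Then, for all large $N$, the series $G_N(f)$ has rate $(k,\mu)$. Its coefficient of $z^n$ lies between $\mu^n/(4n^2)$ and $\lambda^n$ if $n>N$ and $k\mid n$, and is zero otherwise.
\end{lemma}
\begin{proof}
Using $z^k$ as the variable, we may assume that $k=1$. We may also assume that $\nu\geq\sqrt\lambda$. Put $x_n=\lambda^{-n}p_n(f^{>N})$ and $\theta=\mu/\lambda$. Then $x_n=0$ for $n\leq N$. For $n>N$,
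\[|p_n(f)-p_n(f^{>N})|\leq\sum_{d\leq n/2}d\,|o_d(f)|=O(\lambda^{n/2}).\]
Hence $x_n=1-\theta^n\bigl(1+O((\nu/\mu)^n)\bigr)$ for $n>N$, with a constant independent of $N$. For large $N$ it follows that the whole sequence $(x_n)$ is non-decreasing, that $1-x_n\geq\theta^n/2$ for all $n$, and that $x_n\geq1/2$ for $n>N$.

Write $b(z)=\sum_{n\geq1}b_nz^n=G_N(f)(z/\lambda)$, so that $1-b(z)=\exp(-\sum x_nz^n/n)$. Then $r_n=1-b_1-\cdots-b_n$ is the coefficient of $z^n$ in
\[\frac{1-b(z)}{1-z}=\exp\Bigl(\sum_{n\geq1}\frac{1-x_n}{n}z^n\Bigr).\]
Thus $r_0=1$ and $r_n\geq(1-x_n)/n\geq\theta^n/(2n)$ for $n\geq1$. Logarithmic differentiation gives
\[nb_n=x_n-\sum_{j<n}b_jx_{n-j}.\]
If $b_j\geq0$ for all $j<n$, monotonicity yields $x_nr_{n-1}\leq nb_n\leq x_n$. By induction these inequalities hold for all $n$. So $b_n=0$ for $n\leq N$ and $\theta^n/(4n^2)\leq b_n\leq1$ for $n>N$, which are the asserted bounds.

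Finally, the only zero of $f^{>N}$ in $|z|\leq1/\mu$ is a simple zero at $1/\mu$. Hence $G_N(f)$ has a simple pole there and no other pole in this disc. As its coefficients are non-negative, it has rate $(1,\mu)$.
\end{proof}

If $D$ is a finite circular code of type $(k,\mu)$, then $D^*$ has at most $\mu^n$ words of length $n$, by induction on $n$ using $D(1/\mu)=1$. We next show that every series of rate $(k,\mu)$ can be assembled from regular subsets of $D^*$. This will give us control over the limit points of the code that we construct.

\begin{lemma}\label{languages}
Let $D$ be a finite circular code of type $(k,\mu)$ with $\mu>1$, and let $g$ have rate $(k,\mu)$. There is a constant $c$ with the following property. For every $n_*$ there are finitely many regular languages $K_i\subseteq D^*$, one of them equal to $D^*$, and multiples $n_i\geq n_*$ of $k$, such that:
\begin{enumerate}[i)]
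\item $g-\sum_iz^{n_i}K_i(z)$ is a polynomial;
\item for each $n$, at most $c\mu^n$ of the $n_i$ are equal to $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Using $A^k$ as the alphabet, we may assume that $k=1$. The rational series $r=(1-D(z))g=\sum r_nz^n$ has integer coefficients and no pole in $|z|\leq1/\mu$, and $r(1/\mu)>0$. By Fatou's lemma, $r_n=uB^nv$ for integer vectors $u,v$ and an integer matrix $B$ of spectral radius less than $\mu$.

Choose $\ell$ so large that $D^*$ has more words of length $\ell$ than any absolute row sum of $B^\ell$, and fix one such word $e$. Let $B_+$ and $B_-$ be the positive and negative parts of $B^\ell$. Consider the graph with adjacency matrix
\[\widetilde B=\begin{bmatrix}B_+&B_-\\B_-&B_+\end{bmatrix}.\]
Label the edges leaving each vertex by distinct words of length $\ell$ in $D^*\setminus\{e\}$. For vertices $i,j$, the labels of the paths from $i$ to $j$, each followed by $e$, form a regular prefix code in $D^*$. Its generating function is the $(i,j)$ entry of $z^\ell(I-z^\ell\widetilde B)^{-1}$. Call these prefix codes $P_1,\ldots,P_s$.

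Since $B^{\ell m}$ is the difference of the two upper blocks of $\widetilde B^m$, each entry of
\[z^\ell(I-zB)^{-1}=(I+zB+\cdots+z^{\ell-1}B^{\ell-1})\,z^\ell(I-z^\ell B^\ell)^{-1}\]
is a $\Z[z]$-linear combination of the $P_j(z)$. Fix these combinations. For $T\geq\ell$ we obtain
\[r=\sum_{n<T}r_nz^n+z^TuB^T(I-zB)^{-1}v=\sum_{n<T}r_nz^n+\sum_j(a_j-a_j')P_j(z),\]
where $a_j,a_j'$ are polynomials with non-negative integer coefficients whose values at $1/\mu$ are $O(\mu^{-T}\|B^T\|)$. These values tend to $0$ as $T\to\infty$. So we can fix $T$ such that the polynomial $\pi=\sum_{n<T}r_nz^n-\sum_ja_j'$ is positive at $1/\mu$. Now
\begin{equation}\label{pieces}
g=\frac{\pi}{1-D(z)}+\sum_ja_j\frac{P_j(z)}{1-D(z)}+\sum_ja_j'\frac{1-P_j(z)}{1-D(z)}.
\end{equation}
The fractions in the two sums are the generating functions of $P_jD^*$ and of $D^*\setminus P_jD^*$.

Write $D(z)=\sum d_jz^j$ and $\pi/(1-D(z))=\sum y_nz^n$. For large $n$, the integer $y_n$ is positive and equals $\sum_jd_jy_{n-j}$. Hence, for large $m$,
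\[a_0=(1-D(z))\sum_{n\geq m}y_nz^n=\sum_{n\geq m}\Bigl(\sum_{j>n-m}d_jy_{n-j}\Bigr)z^n\]
is a non-zero polynomial with non-negative integer coefficients. The first term of~\eqref{pieces} differs from $a_0D^*(z)$ by a polynomial. Splitting the $a_j$ and $a_j'$ into powers of $z$, we get an expression as in i) in which $D^*$ occurs. Let $c$ be its number of terms.

Finally, let $w$ range over the products of exactly $n_*$ words of $D$, and put $K_{i,w}=\{w'\in D^*: ww'\in K_i\}$. Apart from finitely many words, $K_i$ is the disjoint union of the sets $wK_{i,w}$. So we may replace $z^{n_i}K_i(z)$ by $\sum_wz^{n_i+|w|}K_{i,w}(z)$. All exponents are now at least $n_*$, the exponent $n$ occurs at most $c\mu^n$ times, and $D^*$ still occurs.
\end{proof}

We shall use several times the following supply of finite codes. Given $1<\mu_0<\mu_1$ and a multiple $j$ of $k$, put
\begin{equation}\label{dj}
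d(z)=\lceil\mu_0^j\rceil z^j+z^{j+k}.
\end{equation}
If $j$ is large, then $d(1/\mu_1)<1<d(1/\mu_0)$. So $1/(1-d)$ has type $(k,\mu)$ with $\mu_0<\mu<\mu_1$.

\begin{theorem}\label{realize}
Let $Z\subseteq A^\Z$ be a sofic shift with a presentation of period $h$, and let $X\subseteq W\subsetneq Z$ be subshifts with $X$ sofic. Let $f$ have type $(k,\lambda)$, where $h\mid k$ and $\max(1,\gr X)<\lambda<\gr Z$. Assume that
\[0\leq o_n(f)\leq o_n(Z)-o_n(W)\quad\text{for all }n.\]
Then there is a sofic shift $Y$ with a presentation of period $k$ such that
\[X\subseteq Y\subseteq Z,\qquad\Per Y\cap\Per W=\Per X,\qquad\zeta_Y=\zeta_Xf,\qquad\gr Y=\lambda.\]
\end{theorem}
\begin{proof}
The periodic points of $Y$ outside $X$ will consist of a finite set of orbits $F$, of $[D]$ for a finite code $D$, and of $[C]$ for a regular code $C$. The code $D$ has two purposes: it supplies the term $-\mu^n$ needed in Lemma~\ref{positive}, and it accounts for the periodic limit points produced by Lemma~\ref{languages}.

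Put $\beta=\gr Z$. Fix a vertex of the presentation, and let $H$ be the set of labels of the closed paths at this vertex whose length is a positive multiple of $k$. It is a regular subsemigroup of $A^+$ contained in $\B(Z)$. The graph is strongly connected and has closed paths at this vertex of every large length divisible by $h$. Hence there is $c_0$ such that each $w\in\B(Z)$ is a factor of a word of $H$ of any given length $n\geq|w|+c_0$ with $k\mid n$. So $H$ has at least $\beta^{n-c_0}/(c_0+1)$ words of each large length $n$ divisible by $k$. Moreover, with $c=c_0+k$,
\begin{equation}\label{pad}
\text{for each }w\in\B(Z)\text{ there are }s,t\text{ with }swt\in H\text{ and }|st|\leq c.
\end{equation}

\emph{Step 1: a stock of orbits.} Choose $\gamma$ with $\max(\lambda,\sqrt\beta)<\gamma<\beta$, and choose $u\in H\setminus\B(W)$. For a large multiple $\ell$ of $k$ we have $\lceil\gamma^\ell\rceil+1<\beta^\ell$, and we can select in $uH$ a set of $\lceil\gamma^\ell\rceil$ words of length $\ell$ and one word of length $\ell+k$. Let $H_1$ be the semigroup they generate and $Z_1\subseteq Z$ the subshift of their bi-infinite concatenations. Then $Z_1\cap W=\emptyset$ and $\gr Z_1<\beta$.

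Each large multiple $n$ of $k$ has the form $i\ell+j(\ell+k)$ with $0\leq j<\ell$. So $H_1$ has at least $c_1\gamma^n$ words of length $n$, for a constant $c_1>0$. Only $o(\gamma^n)$ words of length $n$ in $\B(Z)$ are proper powers, because $\gamma^2>\beta$. Therefore $o_n(Z_1)\geq o_n(f)$ for all $n$ beyond some $n_0$.

For each $n$ choose a set $\Phi_n$ of $o_n(f)$ orbits of length $n$ in $Z\setminus W$, taking them in $Z_1$ if $n>n_0$. The union of $W$, $Z_1$ and the orbits in $\Phi_1,\ldots,\Phi_{n_0}$ is a subshift of smaller entropy than $Z$. So some word $y\in\B(Z)$ occurs neither in $W$, nor in $Z_1$, nor in an orbit of any $\Phi_n$.

\emph{Step 2: a marker.} Choose $y'\in H$ containing an occurrence of $y$ with at least $2c$ letters on either side. By the counts in Step~1, the set $y'y'H_1$ contains a primitive word. Let $a$ be its lexicographically least conjugate. Then $a\in\B(Z)$, and $a$ contains $y'$. Being a Lyndon word, $a$ is unbordered, so two occurrences of $a$ never overlap. By~\eqref{pad}, fix $s,t$ with $tas\in H$ and $|st|\leq c$. For a language $U$ put
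\[E(U)=\{asvt: v\in H\text{ and }v=s'wt'\text{ for some }w\in U,\ |s't'|\leq c\}.\]
This is regular if $U$ is, and its lengths are multiples of $k$. Let $E=E(U_0)$, where $U_0$ is the set of words not containing $y$.

If $asvt\in E$ with $v=s'wt'$ as above, then $a$ does not occur in $svt$, since otherwise $y$ would occur in $w$. Hence, in a concatenation of words of $E$, the occurrences of $a$ begin exactly at the cuts. So $E$ is a regular circular code. A bi-infinite concatenation of words of $E$ is also one of words of $H$, and so lies in $Z$. The points of $[E]$ contain $y$, and so lie outside $W$ and outside the orbits of every $\Phi_n$. Since $asH_1t\subseteq E$, there are at least $c_2\gamma^n$ words in $E$ of each large length $n$ divisible by $k$, with $c_2>0$.

\emph{Step 3: the code $D$ and the set $F$.} Choose
\[\max(\sqrt\lambda,\gr X)<\nu<\mu_0<\mu_1<\lambda\]
such that $p_n(f)=k\lambda^n+O(\nu^n)$ for $k\mid n$. For large $j$ we can choose $D\subseteq E$ with generating function~\eqref{dj}, of type $(k,\mu)$ with $\mu_0<\mu<\mu_1$. The number $o_n([D])$ is at most $\mu_1^n$, and it vanishes unless $n\geq j$ and $k\mid n$. So we can fix $j$ such that $o_n([D])\leq o_n(f)$ for all $n$.

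The function $f_1=(1-D(z))f$ satisfies $0\leq o_n(f_1)\leq o_n(f)$ and the hypothesis of Lemma~\ref{positive}. Fix $N$ so large that the conclusion of that lemma holds for $g=G_N(f_1)$, and that $E\setminus D$ has at least $\lambda^n$ words of each length $n>N$ divisible by $k$. For each $n\leq N$ take $o_n(f_1)$ orbits from $\Phi_n$, and let $F$ be the union of all these orbits. Then
\begin{equation}\label{product}
f=\zeta_F\cdot\frac1{1-D(z)}\cdot\frac1{1-g}.
\end{equation}

\emph{Step 4: the code $C$.} The regular language $C_0=E(\B(X\cup F))\setminus D$ is contained in $E$ and has $O(\nu^n)$ words of length $n$. So $g-C_0(z)$ has rate $(k,\mu)$. Apply Lemma~\ref{languages} to this series. As $\gamma>\mu>\nu$, for large $n_*$ we can choose distinct words $e_i\in E\setminus(D\cup C_0)$ of the resulting lengths $n_i$. Since $E$ is a code, the union
\[C_1=C_0\cup\bigcup_ie_iK_i\subseteq(E\setminus D)D^*\]
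is disjoint, and so $C_1(z)-g$ is a polynomial.

At each of the finitely many lengths where the coefficients differ, replace the words of $C_1$ by the correct number of words of $E\setminus D$. This is possible by Lemma~\ref{positive} and the choice of $N$. We obtain a regular language $C\subseteq(E\setminus D)D^*$ with $C(z)=g$ which differs from $C_1$ in finitely many words. By~\eqref{elim}, $C$ is a circular code and $[C]\cap[D]=\emptyset$.

\emph{Step 5: the shift $Y$.} Take a trim automaton for $C$ with a single initial state, which no edge enters, and a single final state, which no edge leaves. Identify these two states. This gives a strongly connected graph presenting a sofic shift $Y\subseteq Z$, and $\B(Y)$ is the set of factors of words of $C^*$. The graph has period $k$, since $C$ has words of every large length divisible by $k$. We claim that
\begin{equation}\label{perY}
\Per Y=\Per X\sqcup F\sqcup[D]\sqcup[C].
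\end{equation}

The four sets are disjoint by construction, and only the first meets $W$. Each word of $\B(X\cup F)$ is a factor of infinitely many words of $C_0$, by~\eqref{pad}. Each word of $D^*$ is a factor of infinitely many words of $C_1$, since some $K_i$ is $D^*$. So the right side of~\eqref{perY} is contained in the left.

Conversely, let $x\in Y$ have period $n$. Suppose first that the factors of $x$ which are factors of words of $C$ have bounded length. A long factor of $x$ lies in a word of $C^*$, and it then contains two cuts at positions congruent modulo $n$. Hence $x\in[C]$. Now suppose that there is no such bound. After deleting a prefix and a suffix of bounded length, every long word of $C$ belongs to $\B(X\cup F)$ or to $D^*$. So $x$ has arbitrarily long factors in $\B(X\cup F)$, or arbitrarily long factors which are factors of words of $D^*$. In the former case $x\in X\cup F$, by periodicity. In the latter case the argument with two cuts gives $x\in[D]$, since $D$ is finite.

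This proves~\eqref{perY}. With~\eqref{product} it gives $\zeta_Y=\zeta_Xf$, and so $\gr Y=\lambda$.
\end{proof}

We come to the first of our main results.

\begin{theorem}\label{range}
For $f\in1+z\Q[[z]]$ the following conditions are equivalent:
\begin{enumerate}[a)]
\item $f$ is the zeta function of a sofic shift;
\item $f$ is the zeta function of a regular cyclic language;
\item $f$ is rational, every $o_n(f)$ is a non-negative integer, and $p_n(f)\sim\Tr(B^n)$ for some square matrix $B$ with non-negative real entries;
\item $f$ is rational, every $o_n(f)$ is a non-negative integer, and $p_n(f)$ is asymptotic to the trace sequence of a profile.
\end{enumerate}
\end{theorem}
\begin{proof}
By the Perron--Frobenius theorem, $\Tr(B^n)$ is asymptotic to the trace sequence of the profile formed by the periods and spectral radii of the non-zero irreducible components of $B$. Every profile arises in this way, from a direct sum of multiples of cyclic permutation matrices. So c) and d) are equivalent. Clearly a) implies b). Also b) implies d), using the types of the codes in Theorem~\ref{codes}.

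Assume d), with a reduced profile $(h_i,\lambda_i)$ and trace sequence $t_n$. Lemma~\ref{profiles} provides functions $\varphi_i$ of type $(h_i,\lambda_i)$, and $p_n(f/\prod\varphi_i)=o(t_n)$. Lemma~\ref{split} then gives $f=\prod f_i$, where $f_i=\varphi_ig_i$ has type $(h_i,\lambda_i)$. For large $N$ we have
\begin{equation}\label{factor}
f=\prod_{n\leq N}(1-z^n)^{-o_n(f)}\prod_{i\,:\,\lambda_i>1}f_i^{>N},
\end{equation}
and $o_n(f_i^{>N})\geq0$ for all $i$ and $n$. The first product is the zeta function of a finite subshift. Each $f_i^{>N}$ in the second is the zeta function of a sofic shift, by Theorem~\ref{realize} with $X=W=\emptyset$ and $Z$ a large full shift. The disjoint union of these shifts has zeta function $f$.
\end{proof}

We now specialize to irreducible and to mixing shifts. A finite irreducible shift is a single orbit, so only infinite ones are of interest.

\begin{cor}\label{mixing}
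Let $f\in\R$.
\begin{enumerate}[1)]
\item $f$ is the zeta function of an infinite irreducible sofic shift if and only if it satisfies the conditions of Theorem~\ref{range}, $\rho(f)>1$, and $f$ has a simple pole at $1/\rho(f)$.
\item $f$ is the zeta function of an infinite mixing sofic shift if and only if all $o_n(f)$ are non-negative and, for some $\lambda>1$, $f$ has a simple pole at $1/\lambda$ and no other zero or pole in $|z|\leq1/\lambda$.
\end{enumerate}
\end{cor}
\begin{proof}
Let $Y$ be an infinite irreducible sofic shift, let $\lambda=\gr Y>1$, and let $h$ be the period of its minimal right-resolving presentation. Then $(1-\lambda^hz^h)\zeta_Y$ has no zero or pole in $|z|\leq1/\lambda$~\cite[Section~3]{NN}. If $Y$ is mixing, then a synchronizing word recurs at every large distance, and so $h=1$. This proves necessity in both cases.

Sufficiency in 2) is Theorem~\ref{realize} with $k=1$, $X=W=\emptyset$ and $Z$ a large full shift. In 1), the hypothesis says that exactly one factor $f_i^{>N}$ in~\eqref{factor} has $\lambda_i=\rho(f)$. Realize the product of the remaining factors by a sofic shift $X$, so that $\gr X<\lambda_i$. Now apply Theorem~\ref{realize} to $f_i^{>N}$, with $W=X$ and $Z$ a large full shift containing $X$.
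\end{proof}

\begin{remark}
The asymptotic condition cannot be replaced by $\mathbb N$-rationality. The series
\[f=\frac{1+10z}{(1-9z)(1-10z)(1-10^4z^4)}\]
is visibly $\mathbb N$-rational. Here $p_n(f)-9^n$ is $2\cdot10^n$ for odd $n$, is $0$ for $n\equiv2\bmod4$, and is $4\cdot10^n$ for $4\mid n$. So $o_1(f)=29$, and $n\,o_n(f)\geq9^n-6\cdot10^{n/2}>0$ for $n\geq2$. Considering large primes $n$, we see that a profile for $f$ would contain the pair $(1,10)$. This is incompatible with the values for $n\equiv2\bmod4$.
\end{remark}

\section{Isomorphism of cyclic languages}

Regular cyclic languages $L\subseteq A^+$ and $L'\subseteq A'^+$ are \emph{isomorphic}, written $L\cong L'$, if there is a length-preserving bijection $L\to L'$ whose graph is a regular cyclic language over $A\times A'$. The graph being cyclic means that the bijection comes from a shift-commuting bijection of periodic points; no continuity is required. Isomorphism is an equivalence relation. It is compatible with disjoint union, which we denote by $+$, renaming letters when necessary.

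Let $L^{>N}$ be obtained from $L$ by deleting the orbits of length at most $N$. Write $L\approx L'$ if $L^{>N}\cong L'^{>N}$ for some $N$, and hence for all larger $N$. This equivalence relation is also compatible with $+$. If $L\approx L'$ and $\zeta_L=\zeta_{L'}$, then $L\cong L'$, because the finitely many short orbits can be matched up.

A series without constant term is \emph{$\mathbb N$-rational} if it is the generating function of a regular language. We need two known results.

\begin{theorem}[Soittola~\cite{Soittola}]\label{soittola}
A rational series with non-negative integer coefficients and a unique pole of minimal modulus is $\mathbb N$-rational.
\end{theorem}

\begin{theorem}[B\'eal--Lombardy--Sakarovitch~\cite{BLS}]\label{bls}
If two regular languages have the same generating function, then there is a length-preserving bijection between them whose graph is a regular language over the product alphabet.
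\end{theorem}

Let $C,C'$ be regular circular codes with $C(z)=C'(z)$, and let $\Gamma$ be a graph as in Theorem~\ref{bls}. Then $\Gamma$ is a regular circular code and $[\Gamma]$ is the graph of a bijection $[C]\to[C']$, which acts factor by factor. Thus $[C]\cong[C']$. Any regular subset of $A^+$ becomes a circular code when the first letter of each word is marked. So each $\mathbb N$-rational series $g$ without constant term determines an isomorphism class $\langle g\rangle$, namely that of $[C]$ when $C(z)=g$. For two such series, \eqref{elim} gives
\begin{equation}\label{relation}
\langle g_1+g_2\rangle\cong\langle g_2\rangle+\langle g_1/(1-g_2)\rangle.
\end{equation}

\begin{lemma}\label{shortorbits}
Let $C$ be a regular circular code and $f=\zeta_{[C]}$. For every $N$ there is a regular circular code $C'$ with $[C']=[C]^{>N}$. It satisfies $C'(z)=G_N(f)$, and it has at most $o_n(f)$ words of length $n$, with equality if $N<n\leq2N$.
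\end{lemma}
\begin{proof}
If $C$ has a word $w$ of length at most $N$, replace $C$ by $(C\setminus\{w\})w^*$. By~\eqref{elim} this deletes just the orbit of $w$. After finitely many such steps we reach a code $C'$ with no word of length at most $N$, and then $[C']=[C]^{>N}$. Comparing zeta functions gives $C'(z)=G_N(f)$. Distinct words of $C'$ of length $n$ give distinct orbits of length $n$. If $n\leq2N$, every orbit of length $n$ in $[C']$ arises in this way.
\end{proof}

\begin{lemma}\label{onetype}
Let $L$ be a regular cyclic language whose zeta function $f$ has type $(h,\lambda)$, with $\lambda>1$.
\begin{enumerate}[a)]
\item If $\varphi$ has type $(k,\kappa)$, with $h\mid k$ and $1<\kappa<\lambda$, then some truncation of $\varphi$ is the zeta function of a regular cyclic language contained in $L$.
\item If $L'$ is a regular cyclic language with $\zeta_{L'}=f$, then $L\cong L'$.
\end{enumerate}
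\end{lemma}
\begin{proof}
By Theorem~\ref{codes}, $L=[C_0]\sqcup\cdots\sqcup[C_r]$. Put $f_i=\zeta_{[C_i]}$. All lengths in $L$ are multiples of $h$, so $f_i\in\R_h$. Since $\sum_ip_n(f_i)\sim h\lambda^n$ for $h\mid n$, we can number the codes so that $f_0$ has type $(h,\lambda)$ and $\rho(f_i)<\lambda$ for $i\geq1$.

a) A sufficiently large finite subset $D$ of $C_0$ has type $(h,\mu)$ with $\mu>\kappa$. The bi-infinite concatenations of words of $D$ form a sofic shift $Z$ with a presentation of period $h$. It satisfies $\Per Z=[D]\subseteq L$ and $\gr Z=\mu$. For large $N$ we have $0\leq o_n(\varphi^{>N})\leq o_n(Z)$ for all $n$. Apply Theorem~\ref{realize} with $X=W=\emptyset$.

b) We reduce $L$ to a normal form. Choose $\sqrt\lambda<\nu<\mu_0<\mu_1<\lambda$ such that $\rho(f_i)<\nu$ for $i\geq1$ and $p_n(f_0)=h\lambda^n+O(\nu^n)$ for $h\mid n$. Let $d$ be given by~\eqref{dj} with $k=h$ and $j$ large, and let $(h,\mu)$ be the type of $1/(1-d)$. By Lemma~\ref{shortorbits}, $[C_0]^{>j-1}=[C']$, where $C'$ has $o_n(f_0)$ words of length $n$ for $n=j$ and $n=j+h$. As $j$ is large, $C'$ has a subset $D$ with $D(z)=d$.

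Put $F_i=(1-d)f_0\cdots f_i$. For large $N$, put $a_i=G_N(F_i)$ and $b_i=G_N(f_i)$. Equation~\eqref{elim}, and Lemma~\ref{shortorbits} applied to $(C'\setminus D)D^*$ and to $C_1,\ldots,C_r$, show that
\[L\approx\langle d\rangle+\langle a_0\rangle+\langle b_1\rangle+\cdots+\langle b_r\rangle.\]

Lemma~\ref{positive} applies to each $F_i$. For $i\geq1$, the coefficient of $z^n$ in $b_i$ vanishes unless $n>N$ and $h\mid n$, and it is at most $o_n(f_i)=O(\nu^n)$, with a constant independent of $N$. So, for large $N$, the series $a_i-b_i$ has non-negative coefficients and rate $(h,\mu)$. It is $\mathbb N$-rational by Theorem~\ref{soittola}, applied in the variable $z^h$. Since $1-a_i=(1-a_{i-1})(1-b_i)$, we have $(a_i-b_i)/(1-b_i)=a_{i-1}$. Thus~\eqref{relation} gives $\langle a_i\rangle\cong\langle b_i\rangle+\langle a_{i-1}\rangle$. Consequently
\[L\approx\langle d\rangle+\langle a_r\rangle=\langle d\rangle+\bigl\langle G_N((1-d)f)\bigr\rangle.\]

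We can choose $\nu,\mu_0,\mu_1$, then $j$, and then $N$ so that they work for both $L$ and $L'$. Hence $L\approx L'$, and so $L\cong L'$.
\end{proof}

\begin{theorem}\label{complete}
Two regular cyclic languages are isomorphic if and only if they have the same zeta function.
\end{theorem}
\begin{proof}
Necessity is clear. Suppose that $\zeta_L=\zeta_{L'}$; it is enough to show that $L\approx L'$. Decompose both languages by Theorem~\ref{codes}, and truncate both at a common $N$ large enough to remove the pieces which are single orbits. In each language, merge every piece of dominated type into a piece whose type dominates it and is itself undominated. This does not change the type of the latter piece. The resulting profiles are reduced, so they agree by Lemma~\ref{profiles}. It therefore suffices to prove the following statement.

\emph{Let $L=L_1\sqcup\cdots\sqcup L_r$ and $L'=L_1'\sqcup\cdots\sqcup L_r'$, where $L_i$ and $L_i'$ are regular cyclic languages with zeta functions of the same type $(h_i,\lambda_i)$, $\lambda_i>1$. If $o_n(L)=o_n(L')$ for all large $n$, then $L\approx L'$.}

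We use induction on $r$, the case $r=0$ being trivial. After truncating we may assume that $\zeta_L=\zeta_{L'}$. Put
\[g=\zeta_{L_1}/\zeta_{L_1'}=\prod_{j>1}\zeta_{L_j'}/\zeta_{L_j}.\]
By the first expression, $p_n(g)$ is $o(\lambda_1^n)$ and vanishes unless $h_1\mid n$. By the second, $p_n(g)=o\bigl(\sum_{j>1,\,h_j\mid n}\lambda_j^n\bigr)$. So Lemma~\ref{split} applies to the profile formed by the pairs
\[(k_j,\mu_j)=\bigl(\mathrm{lcm}(h_1,h_j),\min(\lambda_1,\lambda_j)\bigr),\qquad j>1.\]
We obtain $g=\prod_{j>1}g_j$ with $g_j\in\R_{k_j}$ and $\rho(g_j)<\mu_j$. Using~\eqref{dj}, choose $\psi_j$ of type $(k_j,\kappa_j)$ with $\max(1,\rho(g_j))<\kappa_j<\mu_j$. Then $g_j\psi_j$ has the same type as $\psi_j$.

For $j=2,\ldots,r$ in turn, use Lemma~\ref{onetype}a) to find regular cyclic languages in $L_1$ and in $L_j$ whose zeta functions are truncations of $g_j\psi_j$ and of $\psi_j$, respectively. Move the first to $L_j$ and the second to $L_1$. These exchanges change neither $L$ nor the type of any piece. Their total effect is to divide $\zeta_{L_1}$ by $g$, up to finitely many factors $(1-z^n)^{\pm1}$.

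Now $o_n(L_1)=o_n(L_1')$ for large $n$, and so $L_1\approx L_1'$ by Lemma~\ref{onetype}b), applied after truncation. The inductive hypothesis applies to the remaining pieces, and the statement follows.
\end{proof}

The Cartesian product of sets of periodic points, together with $+$, makes the isomorphism classes of regular cyclic languages into a semiring. Its ring of differences turns out to be a ring of virtual characters.

\begin{cor}
The map $L\mapsto(p_n(L))_{n\geq1}$ identifies the Grothendieck ring of regular cyclic languages with the ring of sequences $\Tr(B_1^n)-\Tr(B_2^n)$, where $B_1,B_2$ are square integer matrices. These are the virtual characters of integral representations of the free semigroup on one generator.
\end{cor}
\begin{proof}
The map respects sums and products, and it is injective on isomorphism classes by Theorem~\ref{complete}. The sequences in question are those of the form $p_n(f)$ with $f\in\R$. Given such an $f$ and a large integer $b$, both $f/(1-bz)$ and $1/(1-bz)$ satisfy the conditions in Corollary~\ref{mixing}(2). This proves surjectivity.
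\end{proof}

\section{An application: varieties over finite fields}

By a \emph{variety} we mean a reduced separated scheme $V$ of finite type over $\F_q$. Closed and constructible subsets are understood to be defined over $\F_q$. The Frobenius map permutes $V(\overline\F_q)$, and its orbits of length $n$ are the closed points of degree $n$. If $o_n(V)$ is their number, then $\zeta_V=\prod_n(1-z^n)^{-o_n(V)}$ is the usual zeta function of $V$.

For an irreducible variety $T$, let $h(T)$ be the number of irreducible components of $T$ over $\overline\F_q$. It is unchanged on passing to a non-empty open subset. Frobenius permutes these components cyclically. If $T$ is smooth they are disjoint, and so $T(\F_{q^n})$ is empty unless $h(T)\mid n$.

\begin{theorem}[Dwork~\cite{Dwork}, Lang--Weil~\cite{LW}]\label{dlw}
The zeta function of a variety is rational. If $T$ is irreducible of dimension $d\geq1$, then $|T(\F_{q^n})|=h(T)q^{dn}+O(q^{(d-1/2)n})$ for $h(T)\mid n$. In particular, if $T$ is also smooth, then $\zeta_T$ has type $(h(T),q^d)$.
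\end{theorem}

Stratifying $V$ by smooth irreducible varieties, we see from Theorem~\ref{range} that $\zeta_V$ is the zeta function of a sofic shift. The relative form of Theorem~\ref{realize} allows us to treat all subvarieties together.

\begin{theorem}\label{varieties}
Let $V$ be a variety over $\F_q$. There are a finite alphabet $A$ and an injection $\varphi\colon V(\overline\F_q)\to A^\Z$, carrying Frobenius to the shift, such that:
\begin{enumerate}[i)]
\item for each closed $T\subseteq V$, $\varphi(T(\overline\F_q))=\Per X_T$ for a sofic shift $X_T$;
\item if $T$ is irreducible, then $X_T$ is irreducible of entropy $\dim T\cdot\log q$, and if $T$ is geometrically irreducible, then $X_T$ is mixing;
\item the image of each constructible subset of $V$ is a regular cyclic language.
\end{enumerate}
If $V$ is affine space of dimension $r\geq1$, one can take $A=\F_q^r$ and $X_V=A^\Z$.
\end{theorem}
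\begin{proof}
Call a finite set $\cS$ of irreducible closed subsets of $V$ \emph{saturated} if the singular locus of each member, and the intersection of any two members, is a (possibly empty) union of members. Every finite set of irreducible closed subsets lies in a saturated one. Indeed, for $d=\dim V,\ldots,1$ in turn, and for each member $S$ of dimension $d$, adjoin the components of the singular locus of $S$ and of the intersections $S\cap S'$ with members $S'\not\supseteq S$ of dimension at least $d$. All these components have dimension less than $d$.

If $\cS$ is saturated and $S\in\cS$, let $S^\circ$ be the complement in $S$ of the members properly contained in $S$. It is smooth and irreducible, and $S$ is the disjoint union of the $S'^\circ$ with $S'\subseteq S$. A \emph{model} of $\cS$ is a family of sofic shifts $X_S\subseteq A^\Z$, for $S\in\cS$, such that:
\begin{enumerate}[a)]
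\item $X_S$ has a presentation of period $h(S)$, and $\gr X_S=q^{\dim S}$;
\item $S'\subseteq S$ implies $X_{S'}\subseteq X_S$;
\item the sets $P_S=\Per X_S\setminus\bigcup_{S'\subsetneq S}\Per X_{S'}$ are pairwise disjoint, and $\zeta_{P_S}=\zeta_{S^\circ}$.
\end{enumerate}
In a model, $\Per X_S$ is the disjoint union of the $P_{S'}$ with $S'\subseteq S$, and so $\zeta_{X_S}=\zeta_S$.

For affine space, we start with $A=\F_q^r$, $\cS=\{V\}$ and $X_V=A^\Z$. For general $V$, we start with $\cS=\emptyset$ and take $A$ so large that $|A|>q^{\dim V}$ and $o_n(A^\Z)\geq o_n(V)$ for all $n$.

We claim that if $T\notin\cS$ and both $\cS$ and $\cS\cup\{T\}$ are saturated, then a model of $\cS$ extends to $\cS\cup\{T\}$. If some member of $\cS$ contains $T$, then by saturation and the irreducibility of $T$ there is a smallest one, say $S$. In this case put
\[Z=X_S,\qquad W=\bigcup_{S'\in\cS,\ S'\subsetneq S}X_{S'},\qquad U=S^\circ,\]
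with $S^\circ$ computed in $\cS$. Otherwise put
\[Z=A^\Z,\qquad W=\bigcup_{S'\in\cS}X_{S'},\qquad U=V\setminus\bigcup_{S'\in\cS}S'.\]
The second case does not occur for affine space. In both cases $\gr W$ and $q^{\dim T}$ are less than $\gr Z$, and $o_n(U)\leq o_n(Z)-o_n(W)$ for all $n$.

Let $X\subseteq W$ be the union of the $X_{S'}$ with $S'\in\cS$ and $S'\subseteq T$. A member of $\cS$ not containing $T$ meets $T$ in a union of members of $\cS$. Hence $T^\circ\subseteq U$, and so
\[o_n(T^\circ)\leq o_n(Z)-o_n(W)\quad\text{for all }n.\]
If $T$ is a closed point, let $X_T$ be an orbit of length $h(T)=\deg T$ in $Z\setminus W$. Suppose that $\dim T\geq1$. By Theorem~\ref{dlw}, $f=\zeta_{T^\circ}$ has type $(h(T),q^{\dim T})$, and we have $\gr X<q^{\dim T}$. In the first case, $T^\circ\subseteq S^\circ$ has points over $\F_{q^n}$ for every large multiple $n$ of $h(T)$, which forces $h(S)\mid h(T)$. In the second case $Z$ has a presentation of period $1$. So Theorem~\ref{realize} applies, and we let $X_T$ be the shift it provides.

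Conditions a) and b) hold since $X\subseteq X_T\subseteq Z$. The set $P_T=\Per X_T\setminus\Per X$ lies in $\Per Z\setminus\Per W$ and has zeta function $\zeta_{T^\circ}$. In the first case, adjoining $T$ replaces $P_S$ by $P_S\setminus P_T$ and $S^\circ$ by $S^\circ\setminus T^\circ$, and it leaves the other $P_{S'}$ and $S'^\circ$ unchanged. In the second case it leaves all of them unchanged, and $P_T$ is disjoint from every $P_{S'}$. So c) holds, and the claim is proved.

If $\cS\subsetneq\cS'$ are saturated and $T$ is minimal in $\cS'\setminus\cS$, then $\cS\cup\{T\}$ is saturated. Thus a model of $\cS$ extends to $\cS'$. There are only countably many irreducible closed subsets of $V$. So we obtain shifts $X_T$ for all of them, forming models of an increasing sequence of saturated sets which exhausts these subsets.

In particular, each closed point has been assigned an orbit whose length is its degree, and distinct closed points have distinct orbits by c). Define $\varphi$ by choosing an equivariant bijection from each Frobenius orbit to the assigned orbit. If $T$ is irreducible and closed, then $\varphi(T(\overline\F_q))\subseteq\Per X_T$ by b). Equality holds because $\zeta_T=\zeta_{X_T}$, so that both sets have the same finite number of orbits of each length. With a), this proves i) and ii) for irreducible $T$.

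For an arbitrary closed set, take the union of the shifts attached to its components. Finally, iii) follows because a constructible set is a Boolean combination of closed sets.
\end{proof}

For example, the zeta function $(1-az+qz^2)/((1-z)(1-qz))$ of an elliptic curve over $\F_q$ is that of a mixing sofic shift. It is not the reciprocal of a polynomial, so shifts of finite type would not suffice in Theorem~\ref{varieties}. By Theorem~\ref{complete}, the language attached to a constructible set is independent of all choices up to isomorphism.

\begin{remark}
For affine space of dimension at least five, the coding cannot be performed one coordinate at a time. The reason is related to the fact that no infinite integral domain has an automatic presentation~\cite{KNRS}. Let $|A|=q$ and identify each $\F_{q^n}$ with $A^n$ in any way. Suppose that the solutions of
\[x_1-x_2=t(x_3-x_4)\]
form a language over $A^5$ accepted by a deterministic automaton with fewer than $q^m$ states. Put $n=2m+1$, and let $S\subseteq\F_{q^n}$ consist of the words with a fixed prefix of length $m$. Since $|S|^2>q^n$, the map $(x,x')\mapsto x-tx'$ is never injective on $S\times S$. So for each $t$ we can choose a solution with $x_1,\ldots,x_4\in S$ and $x_3\neq x_4$.

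For two values $t,t'$ with different prefixes of length $m$, the chosen solutions lead to the same state after $m$ letters. Follow the first $m$ letters of the solution for $t'$ by the remaining letters of the solution for $t$. The resulting word is accepted. It has the same $x_1,\ldots,x_4$ as the solution for $t$ but a different last coordinate, which is impossible because $x_3\neq x_4$.
\end{remark}

\end{document}
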